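\documentclass[abstract=on]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\Omega}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\Asym}{\tilde{\mathcal{A}}_{N,\,\mathrm{sym}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Twists and shear maps with vanishing Jacobians: short proofs by completing squares and sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bevan and K\"abisch identified the minimizers of the Dirichlet energy, under the constraint $\det\nabla u\geq 0$, among rotationally symmetric twists of an annulus and among shears of a pinched square. The twists are explicit stationary points which collapse a ring onto a circle. The shear has positive Jacobian exactly where it is not pinched, and its gradient is discontinuous. We give short, self-contained proofs of both results. For twists, one algebraic identity replaces the existence theory and the analysis of necessary conditions. For shears, comparing a harmonic function with its translates removes all estimates of second derivatives. It also gives explicit lower bounds for the Jacobian and for the jump of the gradient.
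\end{abstract}

\section{Introduction}

This paper concerns planar deformations $u$ which minimize
\[
D(u)=\int|\nabla u|^2\,dx\qquad\text{subject to}\qquad \det\nabla u\geq0\ \text{ a.e.}
\]
The constraint describes an elastic material which may be crushed to zero area but may not reverse its orientation. Where it is active a minimizer need not be harmonic. Variations of the independent variable remain admissible, and they lead to the Energy-Momentum equations
\begin{equation}\label{em}
\Div\Big(\nabla u^T\nabla u-\tfrac12|\nabla u|^2\,\mathbf 1\Big)=0 .
\end{equation}

John \cite{John} proposed twisting an annulus as a way to produce several elastic equilibria with the same boundary values. Post and Sivaloganathan \cite{PS} constructed such equilibria for energies which blow up under total compression, and the constrained Dirichlet energy was taken up by Francfort and Sivaloganathan \cite{FS}. Incompressible twists are studied, for a weighted energy, in \cite{MT}.

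The main result of Bevan and K\"abisch \cite{BK} has two parts.\footnote{Statement numbers in \cite{BK} refer to the 2016 arXiv version. That paper also has separate results on energies which penalize compression and on certain nonsymmetric perturbations of the twists. We do not treat these.} The first \cite[Lemma 3 and Theorem 4]{BK} is a formula for the minimizer among rotationally symmetric maps of an annulus which twist it $N$ times. This map solves \eqref{em}, and its Jacobian vanishes on a ring. The second \cite[Proposition 14]{BK} identifies the minimizer among shear maps of a square whose boundary is pinched at one end, determines where its Jacobian is positive, and shows that it is not $C^1$. Both parts are proved in full below, as Theorems \ref{th:twist} and \ref{th:shear}. No result of \cite{BK} is assumed. The table compares the arguments.

\begin{center}
\renewcommand{\arraystretch}{1.3}
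\begin{tabular}{|p{1.1cm}|p{7cm}|p{5cm}|}\hline
 & Proof in \cite{BK} & Proof given here\\ \hline
Twist maps &
$\bullet$ direct method, using weak closure of the winding number and Jacobian constraints\newline
$\bullet$ first integrals from the weak form of \eqref{em}, regularity, and a study of the zeros of the radial derivative\newline
$\bullet$ monotonicity of the total twist, left to the reader &
$\bullet$ the energy is a constant plus the integral of two squares\newline
$\bullet$ the total twist is a sum of two increasing terms\\ \hline
Shear maps &
$\bullet$ maximum principle for a derivative, using $W^{2,2}$ boundary regularity, excision of six singular points, and a Caccioppoli estimate near them\newline
$\bullet$ strong maximum principle for positivity\newline
$\bullet$ unique continuation for the jump &
$\bullet$ weak maximum principle for continuous functions\newline
$\bullet$ the resulting inequality gives admissibility, positivity and the jump\\ \hline
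\end{tabular}
\end{center}

In the twist problem, the formulae and the differential equations they solve are due to \cite{BK}. Our point is that these equations are \emph{sufficient} for unique minimality, so that it is enough to exhibit one solution. Completing squares up to an exact derivative is a classical device, often named after Bogomol'nyi \cite{Bog}. For maps between annuli it appears in the method of free Lagrangians of Iwaniec and Onninen \cite{IO12}; see also \cite{Kalaj}. The untwisted counterpart of the solution, a collapsed ring joined to a harmonic map, goes back to Astala, Iwaniec and Martin \cite{AIM}. We verify \eqref{em} in the usual way, through the Hopf differential, as in \cite{IO13}.

In the shear problem, the difficulty is to show that a certain harmonic function obeys the constraint, which is a one-sided bound on a derivative. We keep two ideas from \cite{BK}: affine barriers, and the observation that all competitors coincide on the pinched region. We apply the barriers to finite translates, as in the sliding method of Berestycki and Nirenberg \cite{BN}. Corners and kinks in the boundary data then need no attention. Subtracting a bilinear function beforehand makes the conclusion quantitative.

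\subsection{Notation}

Fix $0<a<b$ and let $A=\{x\in\R^2: a<|x|<b\}$. In Section \ref{sec:twist} we identify $x\in\R^2$ with $z=re^{i\theta}\in\C$, and a prime denotes the derivative with respect to $\ln r$:
\[
f'=r\,\frac{df}{dr}.
\]
Cartesian derivatives are written $f_{,1}$ and $f_{,2}$, the identity matrix is $\mathbf 1$, and $e_2=(0,1)$. Boundary values of Sobolev functions are traces.

\section{Minimizers among twist maps}\label{sec:twist}

Let $N\geq1$ be an integer. The class $\Asym$ consists of those $v\in W^{1,2}(A;\R^2)$ which commute with rotations, equal the identity on $\partial A$, satisfy $\det\nabla v\geq0$ a.e., and for which $v/|v|$ has winding number $N$ along almost every radial segment.

A map commuting with rotations has the form $v=W(r)e^{i\theta}$ with $W\in W^{1,2}((a,b);\C)$, and
\[
r^2|\nabla v|^2=|W'|^2+|W|^2,\qquad r^2\det\nabla v=\tfrac12\big(|W|^2\big)'.
\]
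The constraint therefore says that $|W|$ is nondecreasing. In particular $|W|\geq a$, so $W$ has a continuous argument. Thus $\Asym$ is the set of maps $v=R(r)e^{i(\theta+\Psi(r))}$ with $R,\Psi\in W^{1,2}(a,b)$ and
\begin{equation}\label{class}
R'\geq0,\qquad R(a)=a,\quad R(b)=b,\qquad \Psi(a)=0,\quad\Psi(b)=2\pi N.
\end{equation}
Given $\omega>0$, put
\[
F(y)=\Big(y^2-\frac{\omega^2}{y^2}-a^2+\frac{\omega^2}{a^2}\Big)^{1/2},\qquad y\geq a.
\]
The expression in brackets vanishes at $a$ and is strictly increasing. So $F$ is continuous on $[a,\infty)$ and smooth on $(a,\infty)$.

\begin{lemma}\label{lem:squares}
Suppose that $u=\rho\,e^{i(\theta+\psi)}\in\Asym$ satisfies, for some $\omega>0$,
\begin{equation}\label{ode}
\rho'=F(\rho),\qquad \psi'=\frac{\omega}{\rho^2}.
\end{equation}
Then $u$ is the unique minimizer of $D$ in $\Asym$.
\end{lemma}

\begin{proof}
For $v=Re^{i(\theta+\Psi)}\in\Asym$ we have
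\begin{align*}
r^2|\nabla v|^2&=R'^2+R^2\Psi'^2+R^2\\
&=\big(R'-F(R)\big)^2+\Big(R\Psi'-\frac{\omega}{R}\Big)^2
+\Big[2F(R)R'+2\omega\Psi'+a^2-\frac{\omega^2}{a^2}\Big].
\end{align*}
Integrate with respect to $dr/r$. By \eqref{class}, the square bracket contributes
\[
C=2\int_a^bF(y)\,dy+4\pi N\omega+\Big(a^2-\frac{\omega^2}{a^2}\Big)\ln\frac ba ,
\]
which does not depend on $v$. Hence $D(v)\geq2\pi C$, with equality if and only if $(R,\Psi)$ solves \eqref{ode}. In particular $u$ is a minimizer.

Suppose that $v$ is also a minimizer, and let $k$ be the largest radius with $\rho(k)=a$. The functions $R$ and $\rho$ solve the same first order equation and agree at $b$. On $(k,b]$ the values of $\rho$ lie where $F$ is smooth, so $R=\rho$ there by uniqueness for ordinary differential equations. Then $R(k)=a=R(a)$, and monotonicity gives $R=a=\rho$ on $[a,k]$. Finally $\Psi'=\psi'$ and $\Psi(a)=\psi(a)$, so $v=u$.
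\end{proof}

It remains to find one admissible solution of \eqref{ode}. For $\omega>0$ and $k\in[a,b)$, the candidate in \cite{BK} is
\begin{equation}\label{inner}
\rho(r)=a,\qquad\psi(r)=\frac{\omega}{a^2}\ln\frac ra\qquad\text{for } a\leq r\leq k,
\end{equation}
continued for $k<r\leq b$ by
\begin{equation}\label{outer}
\begin{aligned}
\rho(r)&=\frac12\bigg[\Big(a^2+\frac{\omega^2}{a^2}\Big)\Big(\frac{r^2}{k^2}+\frac{k^2}{r^2}\Big)+2\Big(a^2-\frac{\omega^2}{a^2}\Big)\bigg]^{1/2},\\
\psi(r)&=\frac{\omega}{a^2}\ln\frac ka+\arctan X(r)-\arctan\frac{a^2}{\omega},
\end{aligned}
\end{equation}
where $X(r)=\frac1{2\omega}\big[\big(a^2+\frac{\omega^2}{a^2}\big)\frac{r^2}{k^2}+a^2-\frac{\omega^2}{a^2}\big]$.

\begin{theorem}\label{th:twist}
For each integer $N\geq1$ there is exactly one pair $(\omega,k)\in(0,\infty)\times[a,b)$ for which the functions \eqref{inner}--\eqref{outer} satisfy $\rho(b)=b$ and $\psi(b)=2\pi N$. For this pair, $u=\rho\,e^{i(\theta+\psi)}$ has the following properties.
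\begin{itemize}
\item[(i)] The functions $\rho,\psi$ solve \eqref{ode}, and $u$ is the unique minimizer of $D$ in $\Asym$.
\item[(ii)] We have $k>a$. The ring $\{a\leq|x|\leq k\}$ is mapped onto the circle $\{|x|=a\}$. The Jacobian vanishes on this ring and is positive on the rest of $A$.
\item[(iii)] Less than a quarter turn occurs outside the ring: $\psi(b)-\psi(k)<\arccos(a/b)<\pi/2$.
\item[(iv)] The map $u$ belongs to $C^1(\overline A)$ and solves \eqref{em}.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: the differential equations.} Let $\omega>0$ and $k\in[a,b)$ be arbitrary. Write $\lambda=\omega/a^2$ and $s=\ln(r/k)$, and set
\[
w(r)=a\,e^{i\lambda\ln(k/a)}\cdot
\begin{cases}
e^{i\lambda s}, & a\leq r\leq k,\\
\cosh s+i\lambda\sinh s, & k\leq r\leq b.
\end{cases}
\]
The two branches have the same value and derivative at $s=0$, so $w$ is $C^1$. Moreover $w=\rho e^{i\psi}$. This is clear for $r\leq k$. For $r>k$ we have $X>0$ and $(\lambda X-1)/(\lambda+X)=\lambda\tanh s$, so \eqref{outer} reads
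\[
\rho^2=a^2(\cosh^2s+\lambda^2\sinh^2s),\qquad \psi=\lambda\ln(k/a)+\arctan(\lambda\tanh s).
\]
Differentiating either branch of $w$ gives
\begin{equation}\label{integrals}
\im(\overline w\,w')=\omega,\qquad |w'|^2-|w|^2=a^2(\lambda^2-1).
\end{equation}
The first identity says that $\rho^2\psi'=\omega$, and the second then says that $\rho'^2=F(\rho)^2$. Since $\rho'=0$ for $r\leq k$ and $\rho'>0$ for $r>k$, we obtain \eqref{ode}.

\smallskip
\noindent\textbf{Step 2: the boundary conditions.} Let $S=\ln(b/k)$, and let $\alpha=\psi(b)-\psi(k)\in(0,\pi/2)$ be the argument of $\cosh S+i\lambda\sinh S$. The condition $\rho(b)=b$ asks that this number have modulus $b/a$. As $\cosh S<e^S\leq b/a$, for each $k\in[a,b)$ this happens for exactly one $\lambda>0$, and then
\[
\cos\alpha=\frac ab\cosh S,\qquad \lambda=\frac{b\sin\alpha}{a\sinh S}.
\]
As $k$ increases from $a$ to $b$, the number $S$ decreases to $0$. So $\alpha$ increases strictly to $\arccos(a/b)$, and $\lambda$ increases to $+\infty$. Consequently
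\[
\psi(b)=\lambda\ln(k/a)+\alpha
\]
increases strictly and continuously from a value below $\pi/2$ to $+\infty$. It equals $2\pi N$ for exactly one $k$, and $k>a$. This proves the first assertion and (iii). Now $(\rho,\psi)$ satisfies \eqref{class}, so Lemma \ref{lem:squares} gives (i). Part (ii) follows from \eqref{inner} and $r^2\det\nabla u=\rho\rho'$.

\smallskip
\noindent\textbf{Step 3: stationarity.} The map $u=we^{i\theta}$ is $C^1$ because $w$ is. The matrix $T=\nabla u^T\nabla u-\frac12|\nabla u|^2\mathbf 1$ is symmetric and trace-free, so \eqref{em} is the Cauchy--Riemann system for $T_{11}-iT_{12}$. By \eqref{integrals},
\[
2(T_{11}-iT_{12})=4\,u_z\,\overline{u_{\bar z}}
=\frac{(w'+w)\,\overline{(w'-w)}}{z^2}
=\frac{a^2(\lambda^2-1)-2i\omega}{z^2}
\]
throughout $A$. This function is holomorphic, which proves (iv).
\end{proof}

\section{Minimizers among shear maps}\label{sec:shear}

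Divide the square $Q=(-1,1)^2$ into
\[
\om=(-1,\tfrac12)\times(-1,1)\qquad\text{and}\qquad P=[\tfrac12,1)\times(-1,1),
\]
with interface $K=\{\frac12\}\times(-1,1)$. A function $\tau\in W^{1,2}(Q;\R)$ defines the shear map $u_\tau(x)=x+\tau(x)e_2$, for which
\[
\det\nabla u_\tau=1+\tau_{,2},\qquad |\nabla u_\tau|^2=1+|\nabla(x_2+\tau)|^2 .
\]
The boundary values in \cite{BK} are those of the Lipschitz function $\sigma_0$ given by
\[
x_2+\sigma_0(x)=g(x_1)\,x_2,\qquad
g(x_1)=\begin{cases}\min\{1,\,1-2x_1\}, & x_1\leq\frac12,\\ 0, & x_1\geq\frac12.\end{cases}
\]
They pinch the top and bottom of $P$ together. The problem is to minimize $D(u_\tau)$ over
\[
\sca_w=\big\{\tau\in\sigma_0+W_0^{1,2}(Q):\ 1+\tau_{,2}\geq0\ \text{a.e. in }Q\big\}.
\]

We use the solvability of the Dirichlet problem in the following form \cite[Theorems 8.3 and 8.29]{GT}: if $f$ is Lipschitz on a rectangle $\om$, then $f+W^{1,2}_0(\om)$ contains exactly one harmonic function, and this function is continuous on $\overline\om$ and equals $f$ on $\partial\om$. Let $\Sigma$ be the function so obtained from $f=\sigma_0$. The next lemma will show that $\Sigma$ obeys the constraint.

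\begin{lemma}\label{lem:slide}
Let $m$ be continuous and concave on $[-1,\frac12]$ and zero at both endpoints. If $V\in C(\overline\om)$ is harmonic in $\om$ and $V=m(x_1)\,x_2$ on $\partial\om$, then $V$ is nondecreasing in $x_2$.
\end{lemma}

\begin{proof}
Note that $m\geq0$. If $L\geq m$ is an affine function of $x_1$, then $\pm V\leq L$ on $\partial\om$, and hence in $\om$ by the maximum principle. Since $m$ is the infimum of such $L$,
\begin{equation}\label{barrier}
V(x_1,-1)=-m(x_1)\leq V(x_1,x_2)\leq m(x_1)=V(x_1,1)\qquad\text{on }\overline\om.
\end{equation}
For $0<h<2$, the function $V(x+he_2)-V(x)$ is harmonic in $(-1,\frac12)\times(-1,1-h)$ and continuous up to the boundary. It vanishes on the vertical sides, and by \eqref{barrier} it is nonnegative on the horizontal ones. So it is nonnegative throughout.
\end{proof}

\begin{theorem}\label{th:shear}
Define $\sigma=\Sigma$ in $\om$ and $\sigma=-x_2$ in $P$.
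\begin{itemize}
\item[(i)] The function $\sigma$ belongs to $\sca_w$, and $\det\nabla u_\sigma\geq\frac13(1-2x_1)>0$ everywhere in $\om$.
\item[(ii)] Every $\tau\in\sca_w$ has $\det\nabla u_\tau=0$ a.e.\ in $P$, and $\sigma$ is the unique global minimizer of $\tau\mapsto D(u_\tau)$ in $\sca_w$.
\item[(iii)] The function $\Sigma$ is smooth up to $K$, and
\[
\frac{\Sigma_{,1}(\frac12,x_2)}{x_2}\leq-\frac23\qquad\text{for }0<|x_2|<1 .
\]
Thus $\sigma_{,1}$ jumps at every point of $K$ other than its midpoint, and $\sigma\notin C^1(Q)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: the Jacobian.} Let $\ell(x_1)=\frac13(1-2x_1)$, the affine function which agrees with $g$ at $-1$ and $\frac12$. The function
\[
V=x_2+\Sigma-\ell(x_1)\,x_2
\]
is harmonic in $\om$, with boundary values $(g-\ell)(x_1)\,x_2$. As $g$ is concave on $[-1,\frac12]$, Lemma \ref{lem:slide} applies with $m=g-\ell$. It gives $V_{,2}\geq0$, that is, $1+\Sigma_{,2}\geq\ell$ in $\om$. In $P$ we have $1+\sigma_{,2}=0$. Finally, $\sigma-\sigma_0$ is the extension by zero of $\Sigma-\sigma_0\in W_0^{1,2}(\om)$, so it lies in $W_0^{1,2}(Q)$. This proves (i).

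\smallskip
\noindent\textbf{Step 2: minimality.} Let $\tau\in\sca_w$. On almost every vertical segment crossing $P$, the function $x_2+\tau$ is absolutely continuous, nondecreasing, and zero at both ends. So $\tau=-x_2$ and $\det\nabla u_\tau=0$ a.e.\ in $P$. The function $\eta=\tau-\sigma\in W^{1,2}_0(Q)$ therefore vanishes in $P$. Its trace on $K$ is then zero, and its restriction to $\om$ lies in $W_0^{1,2}(\om)$. Since $x_2+\Sigma$ is harmonic, $\int_\om\nabla(x_2+\Sigma)\cdot\nabla\eta\,dx=0$. Hence
\[
D(u_\tau)=D(u_\sigma)+\int_\om|\nabla\eta|^2\,dx,
\]
and the last term is positive unless $\eta=0$. This proves (ii).

\smallskip
\noindent\textbf{Step 3: the jump.} The boundary values of $V$ are odd in $x_2$, so $V$ is odd in $x_2$ by uniqueness. Being also nondecreasing in $x_2$, it satisfies $V/x_2\geq0$ for $x_2\neq0$. On $K$ we have $V=0$, so $V$, and with it $\Sigma$, extends smoothly across $K$ by Schwarz reflection. As $\om$ lies to the left of $K$, it follows that $V_{,1}/x_2\leq0$ on $K$ for $x_2\neq0$. The inequality in (iii) now follows from $\Sigma_{,1}=V_{,1}-\frac23x_2$. To the right of $K$ we have $\sigma_{,1}=0$, and the proof is complete.
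\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin. Deformations of annuli with smallest mean distortion. \emph{Arch. Ration. Mech. Anal.}, 195:899--921, 2010.

\bibitem{BN} H.~Berestycki and L.~Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat. (N.S.)}, 22:1--37, 1991.

\bibitem{BK} J.~J. Bevan and S.~K\"abisch. Twists and shear maps in nonlinear elasticity: explicit solutions and vanishing Jacobians. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 150:41--71, 2020. arXiv:1608.00160.

\bibitem{Bog} E.~B. Bogomol'nyi. The stability of classical solutions. \emph{Soviet J. Nuclear Phys.}, 24:449--454, 1976.

\bibitem{FS} G.~Francfort and J.~Sivaloganathan. On conservation laws and necessary conditions in the calculus of variations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 132:1361--1371, 2002.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, 2001.

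\bibitem{IO12} T.~Iwaniec and J.~Onninen. $n$-Harmonic mappings between annuli: the art of integrating free Lagrangians. \emph{Mem. Amer. Math. Soc.}, 218, 2012. arXiv:1102.0959.

\bibitem{IO13} T.~Iwaniec and J.~Onninen. Mappings of least Dirichlet energy and their Hopf differentials. \emph{Arch. Ration. Mech. Anal.}, 209:401--453, 2013. arXiv:1202.1017.

\bibitem{John} F.~John. Uniqueness of non-linear elastic equilibrium for prescribed boundary displacements and sufficiently small strains. \emph{Comm. Pure Appl. Math.}, 25:617--634, 1972.

\bibitem{Kalaj} D.~Kalaj. Minimization of Dirichlet energy of $j$-degree mappings between annuli. arXiv:2405.08902, 2024.

\bibitem{MT} C.~Morris and A.~Taheri. Twist maps as energy minimisers in homotopy classes: symmetrisation and the coarea formula. arXiv:1701.07987, 2017.

\bibitem{PS} K.~D.~E. Post and J.~Sivaloganathan. On homotopy conditions and the existence of multiple equilibria in finite elasticity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 127:595--614, 1997.

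\end{thebibliography}
\end{document}
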